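\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The singular Cahn-Hilliard equation]
{The singular Cahn-Hilliard equation with dynamic boundary
conditions: exponential attractors by counting trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
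We give a short proof of the theorem of Miranville and Zelik that the
Cahn-Hilliard equation with a singular potential and dynamic boundary
conditions has an exponential attractor. Finite dimensionality is
deduced, by counting trajectories, from the estimate which gives
uniqueness. We also prove the existence and regularity of variational
solutions without approximating the potential and, for strongly singular
potentials, their separation from the pure states.
\end{abstract}

\maketitle

\section{Introduction}

The Cahn-Hilliard system
\begin{equation}\label{ch}
\begin{cases}
\Dt u=\Delta\mu,\quad \partial_n\mu|_\Gamma=0,\\
\mu=-\Delta u+f(u)-\lambda u+h_1,
\end{cases}
\end{equation}
models the demixing of two components in a container $\Omega$ with wall
$\Gamma$. The unknown $u$ measures the local composition and $\mu$ is the
chemical potential. The entropy of mixing leads to
$f(s)=\ln\frac{1+s}{1-s}$, which is singular at the pure states $\pm1$.
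The interaction with the wall is described by the dynamic boundary
condition
\begin{equation}\label{dyn}
\Dt\psi-\Delta_\Gamma\psi+g(\psi)+\partial_nu=h_2,\qquad \psi=u|_\Gamma .
\end{equation}

For singular $f$, this problem was solved in \cite{GMS} under a sign
condition on $g$, and in \cite{CGS} when the boundary potential dominates
the bulk one; see \cite{Wu} for a survey. Without such conditions, $u$ may
reach $\pm1$ on $\Gamma$ and \eqref{dyn} may fail in the usual sense.
Miranville and Zelik \cite{MZ} treated the general case through a
variational inequality. They showed that its solutions exist, are unique
and become H\"older continuous \cite[Theorems 3.2 and 3.3]{MZ}, and that
the resulting semigroup has an exponential attractor in the uniform metric
\cite[Theorem 5.2]{MZ}. We call this last result, together with the two on
which it rests, the main theorem.

The obstacle to finite dimensionality is the term $f(u_1)-f(u_2)$ in the
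equation for the difference of two solutions. It has a good sign, but no
obvious bound. The method of $\ell$-trajectories \cite{MP} needs such a
bound, because it controls $\Dt(u_1-u_2)$ in order to apply the
Aubin-Lions lemma. In \cite{MZ}, following \cite{EZ}, the domain is
therefore split, for each small ball of initial data, into a part where
$f'(u)$ is large and a part where it is bounded. A contraction estimate is
then combined with a compactness estimate localized to the second part.
For nonsmooth equations of second order, Segatti and Zelik \cite{SZ} and,
recently, Pra\v z\'ak, Priyasad and Zelina \cite{PPZ} bound the
corresponding term in $L^1$ by means of Kato's inequality.

We show here that the sign is enough. Monotonicity gives
\begin{equation}\label{intro}
\|u_1(t)-u_2(t)\|_H^2+\int_0^t\|u_1-u_2\|_V^2\,ds
\le Ce^{Kt}\|u_1(0)-u_2(0)\|_H^2,
\end{equation}
with $V$ compactly embedded in $H$. Suppose that $m$ trajectories start
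within distance $r$ of each other and are $r/4$-separated at time $1$. By
\eqref{intro}, they are separated by a fixed multiple of $r$ at
\emph{every} earlier time. By \eqref{intro} again, at \emph{some} earlier
time half of them lie in a ball of $V$ with radius of order $r$.
Compactness then bounds $m$ independently of $r$, and an exponential
attractor follows (Theorem \ref{Th.main}). No splitting of the domain,
contraction estimate or bound on $\Dt(u_1-u_2)$ is involved. To our
knowledge, this counting argument is new. The passage from coverings to an
exponential attractor is classical \cite{EFNT,EMZ,P,CS}; we include the few
lines that it takes.

The other parts of the main theorem also become shorter, since we never
replace $f$ by regular functions. Minty's trick identifies the variational
inequality with a Lipschitz perturbation of a convex gradient flow. This
point of view is well known for Cahn-Hilliard equations, see
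\cite{KNP,AW}. For the regularity, we compare $u$ with its rearrangements
by volume-preserving flows. They have the same mass and the same potential
energy, so that the singular term drops out. This is Nirenberg's method of
translations in variational form (cf.\ \cite{Sa}), with the inner
variations customary in problems with a volume constraint. Apart from
textbook facts on Sobolev spaces, we rely only on the classical theory of
convex gradient flows \cite{Br}. It takes the place of the theory for
regular potentials quoted in \cite{MZ}, and it says nothing about spatial
regularity or dimension. We need less from $f$ and $g$ than \cite{MZ}, and
we obtain every H\"older exponent below $1/2$ instead of $1/4$.

Section \ref{s2} deals with well-posedness and Section \ref{s3} with
regularity. There we also recover the separation result
\cite[Theorem 4.7]{MZ}, which the main theorem does not need. The
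attractors are constructed in Section \ref{s4}. An elliptic estimate is
proved in the Appendix.

\section{Variational solutions and well-posedness}\label{s2}

Let $\Omega\subset\R^3$ be a bounded smooth domain. Throughout,
$\lambda\in\R$, $h_1\in L^2(\Omega)$, $h_2\in L^2(\Gamma)$ and
\begin{equation}\label{ass}
\begin{cases}
f\in C((-1,1))\text{ is nondecreasing},\quad f(0)=0,\quad
\lim_{s\to\pm1}f(s)=\pm\infty,\\
g\text{ is Lipschitz continuous on }[-1,1].
\end{cases}
\end{equation}
We extend $g$ continuously by constants and set $f(\pm1):=\pm\infty$ and
$F(s):=\int_0^sf\in[0,\infty]$ for $|s|\le1$. The mean value over $\Omega$
is denoted by $\<u\>$, and $\bar u:=u-\<u\>$. As in \cite{MZ}, the
conserved mass is a number $c\in(-1,1)$, and the phase space is
$$
\Phi_c:=\{(u,\psi)\in L^\infty(\Omega)\times L^\infty(\Gamma):\
|u|\le1,\ |\psi|\le1,\ \<u\>=c\}.
$$
We usually write $u$ for the pair $(u,\psi)$. Constants $C$ never depend
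on the solution. Considering the cases $|s|\ge1-\gamma$ and
$|s|<1-\gamma$, we see that
\begin{equation}\label{fc}
f(s)(s-c)\ge\gamma|f(s)|-C,\qquad |s|\le1,\qquad\gamma:=(1-|c|)/2.
\end{equation}

Let $A$ be the inverse of the Neumann operator $-\Delta$ on functions with
zero mean. We use the Hilbert space $H:=H^1(\Omega)^*\times L^2(\Gamma)$,
with
$$
\|(u,\psi)\|_H^2:=(A\bar u,\bar u)_\Omega+\<u\>^2+\|\psi\|^2_{L^2(\Gamma)},
$$
and the space $V:=\{u\in H^1(\Omega):u|_\Gamma\in H^1(\Gamma)\}$, which is
compactly embedded in $H$ by $u\mapsto(u,u|_\Gamma)$. Set
$$
a(u,v):=(\nabla u,\nabla v)_\Omega+(\nabla_\Gamma u,\nabla_\Gamma v)_\Gamma,
\qquad a(u):=a(u,u).
$$
For $v\in V$ with $\<v\>=0$, the Poincar\'e and trace inequalities and the
identity $(v,v)_\Omega=(\nabla Av,\nabla v)_\Omega$ give
\begin{equation}\label{int}
\|v\|_V^2\le Ca(v),\qquad \|v\|_{L^2(\Omega)}^2\le\|v\|_H\,a(v)^{1/2}.
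\end{equation}
Fix any $L\ge0$ for which the form
$$
B(u,v):=a(u,v)-\lambda(u,v)_\Omega+L(A\bar u,\bar v)_\Omega
$$
satisfies $B(v,v)\ge0$ for all such $v$; by the same identity,
$L\ge\lambda^2$ will do. Finally, let
$$
V_c:=V\cap\Phi_c,\qquad W_c:=\{w\in V_c:\ f(w)\in L^1(\Omega)\}.
$$
The integrability of $f(w)$ forces $|w|<1$ almost everywhere in $\Omega$.
In this notation, \cite[Definition 3.1]{MZ} reads as follows.

\begin{definition}\label{Def}
A variational solution of \eqref{ch}, \eqref{dyn} is a function
$u:[0,\infty)\to\Phi_c$, continuous in $H$, such that
$$
u\in L^2(0,T;V),\quad f(u)\in L^1((0,T)\times\Omega),\quad
\Dt u\in L^2(\tau,T;H)\qquad(0<\tau<T)
$$
and, for almost every $t>0$ and all $w\in W_c$,
\begin{multline}\label{var}
(\Dt u,u-w)_H+B(w,u-w)+(f(w),u-w)_\Omega\\
\le(LA\bar u-h_1,u-w)_\Omega+(h_2-g(u),u-w)_\Gamma .
\end{multline}
\end{definition}

We associate with \eqref{var} the convex functional
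$$
E(u):=\tfrac12B(u,u)+\int_\Omega F(u)\,dx+(h_1,u)_\Omega-(h_2,u)_\Gamma,
\qquad u\in V_c,
$$
extended by $+\infty$ to the rest of $H$, and the Lipschitz map
$P(u,\psi):=(L\bar u,-g(\psi))$ of $H$. Since $F\le|f|$, the functional
$E$ is finite on $W_c$. For $w\in W_c$ and bounded $v\in V$, write
$$
E'(w)v:=B(w,v)+(f(w)+h_1,v)_\Omega-(h_2,v)_\Gamma .
$$
Then \eqref{var} is statement 2) of the next lemma, with $\xi=P(u)-\Dt u$.

\begin{lemma}\label{Lem.minty}
For $u\in V_c$ and $\xi\in H$, the following are equivalent:
\begin{enumerate}
\item[1)] $\xi\in\partial E(u)$, i.e., $E(u)\le E(w)+(\xi,u-w)_H$ for all
$w\in V_c$;
\item[2)] $E'(w)(u-w)\le(\xi,u-w)_H$ for all $w\in W_c$;
\item[3)] $u\in W_c$ and $E'(u)(u-w)\le(\xi,u-w)_H$ for all $w\in V_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $E(w)+E'(w)(v-w)\le E(v)$ for $w\in W_c$ and $v\in V_c$.
Hence 3) implies 1) and 1) implies 2). Assume 2), and let $w\in V_c$ with
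$\|w\|_{L^\infty}<1$. Then $w_s:=u+s(w-u)\in W_c$ for $0<s\le1$, so that
$E'(w_s)(u-w)\le(\xi,u-w)_H$. As $s$ decreases to $0$, the bounded
functions $f(w_s)(u-w)$ increase to $f(u)(u-w)$. Monotone convergence
gives the inequality in 3) for this $w$. The choice $w=c$ and \eqref{fc}
show that $u\in W_c$. For a general $w\in V_c$, apply the inequality to
$c+\sigma(w-c)$ and let $\sigma\uparrow1$.
\end{proof}

Writing out 3), we find that \eqref{var} is equivalent to $u\in W_c$ and
\begin{multline}\label{vi}
(\Dt u,u-w)_H+a(u,u-w)+(f(u),u-w)_\Omega\\
\le(\lambda u-h_1,u-w)_\Omega+(h_2-g(u),u-w)_\Gamma,\qquad w\in V_c .
\end{multline}
In particular, the notion of a solution does not depend on $L$.

\begin{theorem}\label{Th.unique}
Let $K:=\lambda^2+2\Lip g$. The difference $v=u_1-u_2$ of two variational
solutions satisfies
\begin{equation}\label{lip}
\|v(t)\|_H^2+\int_s^ta(v)\,d\tau\le e^{K(t-s)}\|v(s)\|_H^2,
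\qquad 0\le s\le t.
\end{equation}
In particular, a solution is determined by its initial value.
\end{theorem}

\begin{proof}
Add \eqref{vi} for $u_1$ with $w=u_2$ to \eqref{vi} for $u_2$ with $w=u_1$.
By the monotonicity of $f$ and \eqref{int},
$$
\frac12\frac d{dt}\|v\|_H^2+a(v)
\le|\lambda|\,\|v\|^2_{L^2(\Omega)}+\Lip g\,\|v\|_{L^2(\Gamma)}^2
\le\frac12a(v)+\frac K2\|v\|_H^2 .
$$
Gronwall's lemma gives \eqref{lip} for $s>0$, and continuity gives it for
$s=0$.
\end{proof}

For the existence we use the following classical fact, see
\cite[Theorem 3.6 and Proposition 3.12]{Br}.

\begin{proposition}\label{Prop.Br}
Let $E$ be a proper, convex, lower semicontinuous functional on a Hilbert
space $H$ which attains its minimum. Assume that the closure $\mathcal D$
of $\{E<\infty\}$ is bounded, and let $P:H\to H$ be Lipschitz continuous.
Then, for every $u_0\in\mathcal D$, there is
$u\in C([0,\infty);\mathcal D)$ such that $u(0)=u_0$,
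$\sqrt t\,\Dt u\in L^2(0,T;H)$ for all $T$, and
$P(u)-\Dt u\in\partial E(u)$ for almost every $t$. Moreover,
$\|\sqrt t\,\Dt u\|_{L^2(0,1;H)}$ is bounded in terms of $\diam\mathcal D$
and $\sup_{\mathcal D}\|P\|_H$ only.
\end{proposition}

From now on, $Q(t):=1+t^{-1}+\|h_1\|_{L^2(\Omega)}+\|h_2\|_{L^2(\Gamma)}$.
Constants in front of $Q$ do not depend on $h_1$ and $h_2$.

\begin{theorem}\label{Th.exist}
Every $u_0\in\Phi_c$ is the initial value of a variational solution, and
\begin{equation}\label{est}
\|\Dt u(t)\|_H+\|\Dt u\|_{L^2(t,t+1;V)}+\|u(t)\|_V^2
+\|f(u(t))\|_{L^1(\Omega)}\le CQ(t)
\end{equation}
for all $t>0$ (almost all, for the first term).
\end{theorem}

\begin{proof}
We have $E(c)<\infty$, and $E(u)-\frac12a(u)$ is bounded below on $V_c$.
Thus the sublevel sets of $E$ are bounded in $V$ and, by Rellich's theorem
and Fatou's lemma, compact in $H$. So $E$ is lower semicontinuous and
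attains its minimum.

Next, $\mathcal D=\Phi_c$. Indeed, $\Phi_c$ is closed in $H$, being weakly
compact in $L^2(\Omega)\times L^2(\Gamma)$. Contracting towards $c$, we
see that the pairs $(u,\psi)$ with uniform norm less than $1$ are dense in
it. For such a pair, approximate $u$ in $L^2$ by a function in
$C_0^\infty(\Omega)$, and $\psi$ by the trace of a smooth function
supported in a thin collar disjoint from the support of the first one.
This can be done without increasing the uniform norm. The sum of the two
functions, corrected by a small constant, lies in $W_c$.

Proposition \ref{Prop.Br} and Lemma \ref{Lem.minty} now give a function
$u$ which satisfies \eqref{var} and \eqref{vi}. Taking $w=c$ in \eqref{vi}
and using \eqref{fc}, we obtain
\begin{equation}\label{wc}
(\Dt u,u-c)_H+a(u)+\gamma\|f(u)\|_{L^1(\Omega)}\le CQ(1).
\end{equation}
The first term is the derivative of the bounded function
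$\frac12\|u-c\|_H^2$. Hence the other two are integrable on $(0,T)$, and
$u$ is a variational solution.

Apply \eqref{lip} to $u(\cdot+\eta)-u$, divide by $\eta^2$ and let
$\eta\downarrow0$. Whenever $u$ is differentiable at $s$ and at $t>s$,
\begin{equation}\label{dt}
\|\Dt u(t)\|_H^2+\int_s^ta(\Dt u)\,d\tau\le e^{K(t-s)}\|\Dt u(s)\|_H^2 .
\end{equation}
Multiplying by $s$ and integrating over $s\in(0,t)$, we get
$\|\Dt u(t)\|_H\le C/t$ for $t\le1$. Since the solution can be restarted
at any time, $\|\Dt u(t)\|_H\le C(1+t^{-1})$ for almost all $t>0$. The
other terms in \eqref{est} are bounded by \eqref{dt} and \eqref{wc} for
almost all $t$, and then for all $t$ by weak lower semicontinuity and
Fatou's lemma.
\end{proof}

Thus $S(t)u_0:=u(t)$ is a semigroup on $\Phi_c$, Lipschitz continuous for
the metric of $H$.

\begin{remark}
Although we do not need it, better data give estimates up to $t=0$. If
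$E(u_0)<\infty$, then $E(u(t))$ is absolutely continuous on $[0,T]$ with
derivative $(P(u)-\Dt u,\Dt u)_H$, see \cite[Theorem 3.6]{Br}; this is the
energy equality. If $\Dt u(0)$ exists in $H$, then \eqref{dt} holds with
$s=0$, and the term $t^{-1}$ in $Q(t)$ can be replaced by
$e^{-t}\|\Dt u(0)\|_H$ in \eqref{est} and in \eqref{reg} below.
\end{remark}

\section{Further regularity and separation from the pure states}\label{s3}

Let $\Omega_\eb:=\{x\in\Omega:d(x,\Gamma)>\eb\}$ and
$D_\tau u:=\nabla u-(n\cdot\nabla u)n$, where $n$ is any smooth extension
of the outer unit normal.

\begin{theorem}\label{Th.reg}
Let $0<\alpha<1/2$ and $\eb>0$. Every variational solution satisfies, for
all $t>0$,
\begin{equation}\label{reg}
\|u(t)\|_{C^\alpha(\overline\Omega)}+\|u(t)\|_{H^2(\Gamma)}
+\|u(t)\|_{H^2(\Omega_\eb)}+\|\nabla D_\tau u(t)\|_{L^2(\Omega)}
\le C_{\alpha,\eb}Q(t).
\end{equation}
\end{theorem}

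\begin{proof}
For almost every $t$, inequality \eqref{vi} says that $u=u(t)\in W_c$
satisfies
\begin{equation}\label{ell}
a(u,u-w)+(f(u),u-w)_\Omega\le(k_1,u-w)_\Omega+(k_2,u-w)_\Gamma,
\qquad w\in V_c,
\end{equation}
with $k_1:=\lambda u-h_1-A\Dt u$ and $k_2:=h_2-g(u)-\Dt u|_\Gamma$. By
\eqref{est}, the $L^2$-norms of $k_1$ and $k_2$ are at most $CQ(t)$.
Theorem \ref{Th.ell} in the Appendix gives \eqref{reg} for these $t$, and
lower semicontinuity gives it for all $t>0$.
\end{proof}

Estimates \eqref{est} and \eqref{reg} contain the one stated in
\cite[Theorem 3.3]{MZ}. We use them in the following form.

\begin{corollary}\label{Cor.B}
For $\tau>0$, the closure $\mathbb B_\tau$ of $S(\tau)\Phi_c$ in $H$ is
compact in $H$, bounded in $V\cap C^\alpha(\overline\Omega)$ for
$\alpha<1/2$, and satisfies $S(t)\mathbb B_\tau\subset\mathbb B_\tau$.
With $\theta:=\alpha/(2\alpha+3)$, we have
\begin{equation}\label{hol}
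\|S(t)u-S(s)u\|_H\le C_\tau|t-s|,\qquad
\|u-w\|_{C(\overline\Omega)}\le C_\tau\|u-w\|_H^\theta
\end{equation}
for all $u,w\in\mathbb B_\tau$ and $s,t\ge0$.
\end{corollary}

Indeed, the second inequality follows from \eqref{int} and the
interpolation inequality
$\|v\|_{C(\overline\Omega)}\le
C\|v\|_{C^\alpha}^{1-2\theta}\|v\|_{L^2(\Omega)}^{2\theta}$. The rest
follows from \eqref{est}, \eqref{reg} and the continuity of $S(t)$.

The next theorem is not used in Section \ref{s4}. It contains
\cite[Theorem 4.7]{MZ}, whose hypotheses include
$f(s)/s\ge\kappa(1-s^2)^{1-p}$ with $\kappa>0$ and $p>2$. The proof uses
De Giorgi truncations, a familiar tool for this question (see
\cite{GGG,LW}).

\begin{theorem}\label{Th.sep}
Assume in addition that $h_1\in L^3(\Omega)$, $h_2\in L^\infty(\Gamma)$ and
$(1-|s|)|f(s)|\to\infty$ as $s\to\pm1$. Then, for every $T>0$, there is
$\delta_T>0$ such that all variational solutions satisfy
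$|u|\le1-\delta_T$ on $[T,\infty)\times\overline\Omega$.
\end{theorem}

\begin{proof}
We prove the upper bound; the lower one is symmetric. Let $t\ge T/2$,
$0<\delta<\min\{1,T/4\}$ and $z:=(u-1+\delta)_+$, so that
$0\le z\le\delta$. Write \eqref{ell} as $\ell(u-w)\le0$, with $\ell$
linear. Set $b:=(1+c)/2$ and $\sigma:=\<z\>/(b-c)$. Then
$w:=(u-z+\sigma b)/(1+\sigma)$ belongs to $V_c$, and we obtain
$\ell(z)\le-\sigma\ell(u-b)\le C\<z\>$ by \eqref{est}. Therefore
\begin{equation}\label{z}
\frac12\frac d{dt}\|z\|^2_{L^2(\Gamma)}+a(z)+f(1-\delta)\int_\Omega z
\le\int_\Omega(|k_1|+C)z+C\int_\Gamma z .
\end{equation}
Let $m(t)$ be the measure of $\{x\in\Omega:z(t,x)>0\}$. The function $k_1$
is bounded in $L^3(\Omega)$. By H\"older's inequality, the embedding
$H^1\subset L^6$ and the trace inequality from $W^{1,1}(\Omega)$ to
$L^1(\Gamma)$, each term on the right is at most
$$
C\|z\|_{H^1(\Omega)}m^{1/2}\le C\big(a(z)^{1/2}m^{1/2}+m\big).
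$$

Fix $t_0\ge T$, let $I_\delta:=[t_0-2\delta,t_0+1]$, and let $Y(\delta)$ be
the measure of the subset of $I_\delta\times\Omega$ where $u>1-\delta$.
Multiply \eqref{z} by $\chi^2$, where
$\chi(t):=\min\{1,(t-t_0+2\delta)/\delta\}$, and integrate over
$I_\delta$. The additional term satisfies
$\chi\chi'\|z\|^2_{L^2(\Gamma)}\le\chi\int_\Gamma z$ and is estimated as
above. We absorb $\chi^2a(z)$ by Young's inequality. Since $\chi=1$ on
$I_{\delta/2}$, we arrive at
$$
\delta f(1-\delta)\,Y(\delta/2)\le CY(\delta).
$$
So $Y(2^{-j})$ decays faster than every geometric sequence, uniformly in
$u$ and $t_0$. On the other hand, by Corollary \ref{Cor.B}, the solutions
are uniformly $\theta$-H\"older continuous in $(t,x)$ for $t\ge T/2$. If
$u(t_0,x_0)>1-\delta/2$ for some $x_0$, it follows that
$Y(\delta)\ge C^{-1}\delta^{4/\theta}$. This is impossible for
$\delta=2^{-j}$ with $j$ large, independently of $u$ and $t_0$.
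\end{proof}

\section{Long-time behavior: exponential and global attractors}\label{s4}

We endow $\Phi_c$ with the metric of
$L^\infty(\Omega)\times L^\infty(\Gamma)$. An exponential attractor is a
compact set $\mathcal M\subset\Phi_c$ of finite fractal dimension such
that, for some $C,\beta>0$,
$$
S(t)\mathcal M\subset\mathcal M,\qquad
\sup_{u\in\Phi_c}\dist(S(t)u,\mathcal M)\le Ce^{-\beta t},\qquad t\ge0 .
$$

\begin{theorem}\label{Th.main}
Let \eqref{ass} hold and let $c\in(-1,1)$. The semigroup $S(t)$ on $\Phi_c$
has an exponential attractor $\mathcal M(c)$, which is bounded in
$C^\alpha(\overline\Omega)\times C^\alpha(\Gamma)$ for every $\alpha<1/2$.
\end{theorem}

\begin{proof}
Until the last step, all distances are measured in $H$. The key point is
the following consequence of \eqref{lip}.

\begin{lemma}\label{Lem.count}
There is an integer $N$, depending only on $\Omega$ and $K$, with the
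following property. If $r>0$ and $U\subset\Phi_c$ has diameter at most
$r$, then $S(1)U$ is a union of at most $N$ sets of diameter at most $r/2$.
\end{lemma}

\begin{proof}
Let $\Lambda:=e^{K/2}$. The set
$$
Z:=\{v\in V:\ \<v\>=0,\ a(v)\le2\Lambda^2\}
$$
is precompact in $H$. So there is $N_0$ such that $Z$ contains at most
$N_0$ points with mutual distances greater than $1/(4\Lambda)$.

Let $u_1,\dots,u_m$ be solutions which start in $U$ and satisfy
$\|u_i(1)-u_j(1)\|_H>r/4$ for $i\ne j$. Set $v_i:=(u_i-u_1)/r$. Estimate
\eqref{lip} on $[t,1]$ gives
\begin{equation}\label{apart}
\|v_i(t)-v_j(t)\|_H>\frac1{4\Lambda}\qquad
\text{for all }t\in[0,1]\text{ and }i\ne j,
\end{equation}
and \eqref{lip} on $[0,1]$ gives
$$
\int_0^1\sum_{i=1}^ma(v_i(t))\,dt\le m\Lambda^2 .
$$
Hence there is a time $t$ at which all the $v_i(t)$ belong to $V$ and
$\sum_ia(v_i(t))\le m\Lambda^2$. At this time, at least $m/2$ of the
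$v_i(t)$ lie in $Z$. By \eqref{apart}, $m\le N:=2N_0$.

Now take such a family with $m$ maximal. The closed balls of radius $r/4$
centered at the points $u_i(1)$ cover $S(1)U$, and the lemma follows.
\end{proof}

Let $\mathbb B:=\mathbb B_1$ be the set from Corollary \ref{Cor.B} and let
$r:=\diam\Phi_c$. By the lemma and induction, $S(k)\mathbb B$ is a union of
at most $N^k$ nonempty sets of diameter at most $2^{-k}r$. Choose one point
in each of them and call the resulting set $M_k\subset S(k)\mathbb B$.
Define
$$
\mathcal M(c):=\text{the closure in $H$ of }\
\bigcup_{k\ge0}\ \bigcup_{t\ge0}S(t)M_k .
$$
This is a compact subset of $\mathbb B$, and
$S(t)\mathcal M(c)\subset\mathcal M(c)$. For $t\ge k+1$, the set
$S(t)\Phi_c$ is contained in $S(k)\mathbb B$, and so lies within $2^{-k}r$
of $M_k$. This is the exponential attraction.

To bound the dimension, fix $j\ge1$. The sets $S(t)M_k$ with $k\ge j$ or
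$t\ge j$ lie in $S(j)\mathbb B$, which is covered by $N^j$ closed balls of
radius $2^{-j}r$. The remaining points lie on at most $jN^j$ arcs of
trajectories, each of length at most $Cj$ by \eqref{hol}. Hence
$Cj^2(2N)^j$ closed balls of radius $2^{-j}r$ cover $\mathcal M(c)$, and
its fractal dimension in $H$ is at most $\log_2(2N)$.

Finally, by the second inequality in \eqref{hol}, the identity map of
$\mathbb B$ is $\theta$-H\"older continuous from $H$ to the uniform metric.
In that metric, $\mathcal M(c)$ is therefore compact, has dimension at most
$\theta^{-1}\log_2(2N)$, and attracts $\Phi_c$ with $\beta=\theta\ln2$
(for $t\le1$, we use that $\Phi_c$ is bounded). The H\"older bound holds
because $\mathcal M(c)\subset\mathbb B$.
\end{proof}

\begin{corollary}
The semigroup has a global attractor $\mathcal A_c\subset\mathcal M(c)$.
It has finite fractal dimension and is the union of all complete
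trajectories.
\end{corollary}

Indeed, the compact sets $S(t)\mathbb B$ decrease and $S(t)$ is continuous.
So their intersection $\mathcal A_c$ is compact, strictly invariant and
attracts $\Phi_c$. It contains every strictly invariant set, and it lies
within $2^{-k}r$ of $M_k$ in $H$ for every $k$.

\begin{remark}
The bound $\log_2(2N)$ on the dimension in $H$ depends only on $\Omega$,
$\lambda$ and $\Lip g$. It is independent of $f$, $h_1$, $h_2$ and $c$.
\end{remark}

\section{Appendix. An auxiliary elliptic estimate}

Here $(\cdot,\cdot)$ and $\|\cdot\|$ denote the scalar product and the norm
of $L^2(\Omega)\times L^2(\Gamma)$.

\begin{theorem}\label{Th.ell}
Let $u\in W_c$ satisfy \eqref{ell} for some
$k=(k_1,k_2)\in L^2(\Omega)\times L^2(\Gamma)$. Then, for $0<\alpha<1/2$
and $\eb>0$,
$$
\|u\|_{C^\alpha(\overline\Omega)}+\|u\|_{H^2(\Gamma)}
+\|u\|_{H^2(\Omega_\eb)}+\|\nabla D_\tau u\|_{L^2(\Omega)}
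\le C(\|u\|_V+\|k\|),
$$
where $C$ depends only on $\Omega$, $\alpha$, $\eb$ and the extension $n$.
\end{theorem}

\begin{proof}
We claim that every smooth vector field $X$ on $\overline\Omega$ which is
tangent to $\Gamma$ satisfies
\begin{equation}\label{X}
\|X\cdot\nabla u\|_{H^1(\Omega)}+\|X\cdot\nabla_\Gamma u\|_{H^1(\Gamma)}
\le C_X(\|u\|_V+\|k\|).
\end{equation}

Assume first that $\operatorname{div}X=0$. The flow $\phi_s$ of $X$
consists of volume-preserving diffeomorphisms of $\overline\Omega$. Hence
$u_s:=u\circ\phi_s$ belongs to $V_c$ and, by convexity,
$$
(f(u),u-u_s)_\Omega\ge\int_\Omega F(u)\,dx-\int_\Omega F(u_s)\,dx=0 .
$$
So \eqref{ell} gives $a(u,u-u_s)\le(k,u-u_s)$, that is,
$$
a(u_s-u)\le a(u_s)-a(u)+2(k,u-u_s).
$$
Let $0<s\le1$ and $z:=u-u_{-s}$, so that $z\circ\phi_s=u_s-u$. Adding the
inequalities for $s$ and $-s$, we find
$$
a(u_s-u)+a(z)\le\big[a(u_s)+a(u_{-s})-2a(u)\big]+2(k,z-z\circ\phi_s).
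$$
After the change of variables $y=\phi_s(x)$ in $\Omega$ and on $\Gamma$,
the quantity $a(u_s)$ is a sum of integrals of quadratic forms in
$\nabla u$ and $\nabla_\Gamma u$, with coefficients which are smooth in
$(s,y)$ and independent of $u$. The bracket is its second difference in
$s$, and so is at most $Cs^2a(u)$. Integration along the flow gives
$\|z-z\circ\phi_s\|\le Cs\,a(z)^{1/2}$. By Young's inequality,
$$
a(u_s-u)\le Cs^2(a(u)+\|k\|^2).
$$
Thus the quotients $(u_s-u)/s$, which have zero mean, are bounded in $V$.
As $s\to0$, they converge to $(X\cdot\nabla u,X\cdot\nabla_\Gamma u)$ in
$L^2(\Omega)\times L^2(\Gamma)$, and \eqref{X} follows.

The class of tangent fields which satisfy \eqref{X} is closed under sums
and under multiplication by smooth functions. Choose
$\rho\in C^\infty(\overline\Omega)$, negative in $\Omega$, with $\rho=0$
and $\nabla\rho=n$ on $\Gamma$. The fields
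$$
\curl(\rho e_i)=\nabla\rho\times e_i,\qquad
\curl(\rho x_je_i)=x_j\nabla\rho\times e_i+\rho\,e_j\times e_i
$$
are tangent and divergence free. So the class contains
$\nabla\rho\times Y$ and $\rho Y$ for every smooth field $Y$. If $X$ is any
tangent field, then $X-\nabla\rho\times(X\times\nabla\rho)$ vanishes on
$\Gamma$ and hence has the form $\rho Y$. This proves the claim.

The fields $X=e_i-n_in$ give the bounds on $\nabla D_\tau u$ and in
$H^2(\Gamma)$. Compactly supported fields give the bound in
$H^2(\Omega_\eb)$, and so the H\"older bound away from $\Gamma$.

Near a boundary point, flatten $\Gamma$ to $\{y_3=0\}$, multiply $u$ by a
cut-off function and reflect evenly. By \eqref{X}, the resulting function
$v$ and its derivatives $\partial_{y_1}v$, $\partial_{y_2}v$ are bounded in
$H^1(\R^3)$ by $C(\|u\|_V+\|k\|)$. With $\xi'=(\xi_1,\xi_2)$, this means
that
$$
\int_{\R^3}(1+|\xi|^2)(1+|\xi'|^2)|\hat v(\xi)|^2\,d\xi
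\le C(\|u\|_V+\|k\|)^2 .
$$
For $\alpha<1/2$, integrating first in $\xi_3$, we have
$$
\int_{\R^3}\frac{(1+|\xi|^2)^{\alpha-1}}{1+|\xi'|^2}\,d\xi
=C_\alpha\int_{\R^2}(1+|\xi'|^2)^{\alpha-3/2}\,d\xi'<\infty .
$$
The Cauchy-Schwarz inequality now bounds
$\int(1+|\xi|^2)^{\alpha/2}|\hat v|\,d\xi$, and with it
$\|v\|_{C^\alpha(\R^3)}$, by $C(\|u\|_V+\|k\|)$. Finitely many such charts
cover $\Gamma$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Abels and M. Wilke, \emph{Convergence to equilibrium for
the Cahn-Hilliard equation with a logarithmic free energy}, Nonlinear
Anal. \textbf{67} (2007), 3176--3193.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland,
Amsterdam, 1973.

\bibitem{CGS} P. Colli, G. Gilardi and J. Sprekels, \emph{On the
Cahn-Hilliard equation with dynamic boundary conditions and a dominating
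boundary potential}, arXiv:1403.1663.

\bibitem{CS} R. Czaja and S. Sonner, \emph{A panoramic view of exponential
attractors}, arXiv:2506.10388.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam,
\emph{Exponential attractors for dissipative evolution equations}, Masson,
Paris, and Wiley, Chichester, 1994.

\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, \emph{Exponential
attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R.
Acad. Sci. Paris S\'er. I \textbf{330} (2000), 713--718.

\bibitem{EZ} M. Efendiev and S. Zelik, \emph{Finite- and
infinite-dimensional attractors for porous media equations}, Proc. London
Math. Soc. \textbf{96} (2008), 51--77.

\bibitem{GGG} C. G. Gal, A. Giorgini and M. Grasselli, \emph{The separation
property for 2D Cahn-Hilliard equations: local, nonlocal and fractional
energy cases}, Discrete Contin. Dyn. Syst. \textbf{43} (2023), 2270--2304.

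\bibitem{GMS} G. Gilardi, A. Miranville and G. Schimperna, \emph{On the
Cahn-Hilliard equation with irregular potentials and dynamic boundary
conditions}, Commun. Pure Appl. Anal. \textbf{8} (2009), 881--912.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka and I. Paw\l ow,
\emph{Subdifferential operator approach to the Cahn-Hilliard equation with
constraint}, J. Differential Equations \textbf{117} (1995), 320--356.

\bibitem{LW} M. Lv and H. Wu, \emph{On the Cahn-Hilliard equation with
kinetic rate dependent dynamic boundary condition and non-smooth potential:
separation property and long-time behavior}, arXiv:2405.20807.

\bibitem{MP} J. M\'alek and D. Pra\v z\'ak, \emph{Large time behavior via
the method of $\ell$-trajectories}, J. Differential Equations \textbf{181}
(2002), 243--279.

\bibitem{MZ} A. Miranville and S. Zelik, \emph{The Cahn-Hilliard equation
with singular potentials and dynamic boundary conditions}, Discrete Contin.
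Dyn. Syst. \textbf{28} (2010), 275--310. Statements are numbered as in
arXiv:0904.4023.

\bibitem{P} D. Pra\v z\'ak, \emph{A necessary and sufficient condition for
the existence of an exponential attractor}, Cent. Eur. J. Math. \textbf{1}
(2003), 411--417.

\bibitem{PPZ} D. Pra\v z\'ak, B. Priyasad and M. Zelina, \emph{On
finite-dimensional attractor to nonsmooth reaction-diffusion equations},
arXiv:2607.29164.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations
in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{SZ} A. Segatti and S. Zelik, \emph{Finite-dimensional global and
exponential attractors for the reaction-diffusion problem with an obstacle
potential}, arXiv:0902.2645.

\bibitem{Wu} H. Wu, \emph{A review on the Cahn-Hilliard equation: classical
results and recent advances in dynamic boundary conditions},
arXiv:2112.13812.

\end{thebibliography}

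\end{document}
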